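\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\pred}{\mathfrak{p}}
\newcommand{\scc}{\mathfrak{s}}
\DeclareMathOperator{\imm}{Im}

\begin{document}

\title[Riesz transform for flow Laplacians: a short proof]{Riesz transform for flow Laplacians on trees: a short proof of $L^p$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Levi, Martini, Santagati, Tabacco and Vallarino that the Riesz transform of the flow Laplacian on a homogeneous tree is bounded on $L^p$ for all $p \in (1,\infty)$. An algebraic identity for the resolvent expresses the whole Riesz transform through operators transferred from $\ZZ$ and their squares. All exponents are treated at once, with no kernel estimates, weak type bounds or interpolation on the tree. The only result quoted from harmonic analysis is the scalar Marcinkiewicz multiplier theorem on $\ZZ$. The proof applies to any flow measure on a locally finite tree, and the bound depends only on $p$.
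\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an infinite, locally finite tree with a distinguished end. The neighbour of a vertex $x$ in the direction of that end is its \emph{predecessor} $\pred(x)$, and $\scc(x) = \pred^{-1}(\{x\})$ is the set of its \emph{successors}. Fix a \emph{level function} $\ell : T \to \ZZ$, that is, a function with $\ell(\pred(x)) = \ell(x)+1$ for all $x$. A \emph{flow measure} is a function $\mu : T \to (0,\infty)$ such that
\begin{equation}\label{eq:flow}
\mu(x) = \sum_{y \in \scc(x)} \mu(y) \qquad \forall x \in T.
\end{equation}
The basic example is the homogeneous tree $T_q$, where each vertex has $q \geq 2$ successors, with the \emph{canonical flow} $\mu(x) = q^{\ell(x)}$. The flow gradient, the flow Laplacian and the Riesz transform on $(T,\mu)$ are
\[
\nabla f(x) = f(x) - f(\pred(x)), \qquad \opL = \frac{1}{2} \nabla^* \nabla, \qquad \Rz = \nabla \opL^{-1/2},
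\]
where the adjoint and the fractional power are taken in $L^2(\mu)$.

The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{t:main}
For every $p \in (1,\infty)$, the operator $\Rz$ is bounded on $L^p(\mu)$, with norm at most a constant depending only on $p$.
\end{theorem}

For $T_q$ with the canonical flow, the boundedness of $\Rz$ is the main theorem of Levi, Martini, Santagati, Tabacco and Vallarino \cite[Theorem 1.1]{LMSTV}. It was extended to all flow measures in \cite{MSTV}, by means of estimates uniform in $q$ and an approximation by quotients of homogeneous trees. What is new here is therefore the proof.

\medskip

The earlier proofs known to us consist of two separate arguments. The first covers $p \leq 2$ and interpolates from an endpoint estimate at $p=1$. On $T_q$ this estimate is due to Hebisch and Steger \cite{HS}, who built a Calder\'on--Zygmund theory for the nondoubling space $(T_q,\mu)$; see also \cite{MSV}. Recently the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}, which rests on a nonlinear decomposition of the function, has given kernel-free proofs of weak type $(1,1)$ bounds on manifolds \cite{CJLL} and graphs \cite{Wang}. A proof of this kind for $\Rz$ is in \cite[Corollary 6.5]{BHV}.

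The second argument, from \cite{LMSTV}, covers $p>2$. A formula for the heat kernel on $T_q$ is used to compute the kernels of $\opL^{-1/2}$ and of $\Rz - \Rz^*$. The latter operator is then bounded by transference of a discrete Hilbert transform, and the result follows from the case $p \leq 2$ by duality. One cannot simply repeat the first argument for $\Rz^*$, since Liu \cite{Liu} has shown that $\Rz^*$ is not of weak type $(1,1)$. The shortest route in the literature thus appears to be the obstacle method followed by the argument of \cite{LMSTV}.

\medskip

Our proof omits the first argument altogether, and replaces the kernel computations in the second by a few lines of algebra. Let $\Sigma f = f \circ \pred$. To a function $m$ on the circle one associates the Toeplitz operator $W(m)$, obtained by substituting $\Sigma^n$ for $z^n$ and $(\Sigma^*)^n$ for $\bar z^n$ in the Fourier series of $m$. From the relation $\Sigma^* \Sigma = I$ alone, we show that
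\begin{equation}\label{eq:key}
s \, \nabla (s^2 + 2\opL)^{-1} = W(\psi_s) + W(\phi_s^2) - W(\phi_s)^2 \qquad \forall s > 0,
\end{equation}
where $\psi_s$ and $\phi_s$ are explicit rational functions concentrated where $|1-z| \approx s$. The integral of the left-hand side with respect to $ds/s$ is a multiple of $\Rz$. Each Toeplitz operator on the right is controlled by a Fourier multiplier on $\ZZ$, and random signs turn the sum of the squares over dyadic scales into the average of a single square. On $\ZZ$ we use the classical Marcinkiewicz multiplier theorem, in place of the bound for the Hilbert transform used in \cite{LMSTV}. No result on trees is assumed.

Several of the tools are borrowed. The operators $W(m)$ and their transference bound appear in \cite[Section 3]{LMSTV}, in the tradition of Calder\'on and of Coifman and Weiss \cite{Cal,CW}; we include a direct proof that avoids the boundary of $T$. The factorization of the resolvent behind \eqref{eq:key} is the simplest case of Wiener--Hopf factorization, and the product rules for Toeplitz operators are classical \cite{BS,BH}. The use of random signs comes from Littlewood--Paley theory \cite[Chapter IV]{St}. Our contribution is the identity \eqref{eq:key}, which brings all of $\Rz$, and not only its skew-symmetric part, within the reach of transference.

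\medskip

Section \ref{s:laplacian} contains the preliminaries and the proof of \eqref{eq:key}. Transference is the subject of Section \ref{s:transference}, and Theorem \ref{t:main} is deduced in Section \ref{s:riesz}.

\medskip

Throughout, $z = e^{i\theta}$ is the variable on the unit circle $\TT$, and $\rho = |1-z|$, so that $\rho^2 = 2 - 2\cos\theta$. For $m \in C^\infty(\TT)$ we write $m = \sum_{n \in \ZZ} \hat m(n) z^n$ and $m' = dm/d\theta$. For $j \geq 0$ we set $\scc^j(x) = \{ y \in T : \pred^j(y) = x \}$.

\section{The flow Laplacian and Toeplitz operators}\label{s:laplacian}

\subsection{Shift operators and Riesz transform}

By \eqref{eq:flow}, we have $\mu(\scc^j(x)) = \mu(x)$ for all $j \geq 0$, and $\Sigma$ is an isometry on every $L^p(\mu)$. The powers of its adjoint are the averaging operators
\begin{equation}\label{eq:average}
(\Sigma^*)^j f(x) = \frac{1}{\mu(x)} \sum_{y \in \scc^j(x)} f(y) \, \mu(y),
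\end{equation}
which are contractions on every $L^p(\mu)$. Moreover
\begin{equation}\label{eq:basic}
\Sigma^* \Sigma = I, \qquad \nabla = I - \Sigma, \qquad 2\opL = 2I - \Sigma - \Sigma^*.
\end{equation}

For $f \in L^2(\mu)$ we have $\|\nabla f\|_{L^2(\mu)} = \sqrt{2} \, \|\opL^{1/2} f\|_{L^2(\mu)}$. Since $\nabla$ annihilates only constants and $\mu(T) = \infty$, the self-adjoint operator $\opL^{1/2}$ is injective and has dense range. Thus $\Rz$ is the unique bounded operator on $L^2(\mu)$ with $\Rz \opL^{1/2} = \nabla$. For integers $N \geq 1$, consider the truncations
\begin{equation}\label{eq:truncation}
\Rz_N = \frac{2\sqrt{2}}{\pi} \int_{2^{-N}}^{2^N} \nabla (s^2 + 2\opL)^{-1} \, ds.
\end{equation}
Then $\Rz_N = \Rz \, g_N(\opL)$, where
\[
g_N(\lambda) = \frac{2}{\pi} \int_{2^{-N}}^{2^N} \frac{\sqrt{2\lambda}}{s^2 + 2\lambda} \, ds
\]
increases to $1$ for every $\lambda > 0$. As $\opL$ is injective, the Spectral Theorem gives
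\begin{equation}\label{eq:limit}
\lim_{N \to \infty} \| \Rz_N f - \Rz f \|_{L^2(\mu)} = 0 \qquad \forall f \in L^2(\mu).
\end{equation}

\subsection{Toeplitz operators and the resolvent}

Let $\tilde\Sigma_n = \Sigma^n$ and $\tilde\Sigma_{-n} = (\Sigma^*)^n$ for $n \geq 0$. The relation $\Sigma^* \Sigma = I$ implies that
\begin{equation}\label{eq:rule}
(\Sigma^*)^j \, \tilde\Sigma_k = \tilde\Sigma_{k-j} \qquad \forall j \geq 0, \ k \in \ZZ.
\end{equation}
For $m \in C^\infty(\TT)$ define
\[
W(m) = \sum_{n \in \ZZ} \hat m(n) \, \tilde\Sigma_n.
\]
The series converges absolutely in operator norm on every $L^p(\mu)$, and $W(\bar m) = W(m)^*$. If $a,b \in C^\infty(\TT)$ have no Fourier coefficients of negative index, then multiplying the series and using \eqref{eq:rule} gives
\begin{equation}\label{eq:products}
W(ab) = W(a) \, W(b), \qquad W(\bar a b) = W(a)^* \, W(b).
\end{equation}

\begin{lemma}\label{l:key}
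For $s > 0$, let $r \in (0,1)$ be the solution of $1-r = s\sqrt{r}$, and set
\[
\psi_s = \frac{s(1-z)}{s^2 + \rho^2}, \qquad \phi_s = 2 r^{1/4} \imm \psi_s.
\]
Then the identity \eqref{eq:key} holds.
\end{lemma}
\begin{proof}
Let $a = (1-rz)^{-1}$ and $A = W(a) = (I - r\Sigma)^{-1}$. By \eqref{eq:basic},
\[
(I - r\Sigma^*)(I - r\Sigma) = (1-r)^2 + 2r\opL = r (s^2 + 2\opL),
\]
so $(s^2 + 2\opL)^{-1} = r A A^*$. In the same way $(s^2+\rho^2)^{-1} = r |a|^2$, whence $\psi_s = sr \, \bar a (1-z) a$ and, by \eqref{eq:products}, $W(\psi_s) = sr A^* \nabla A$. Since $r \nabla A = I - (1-r) A$, we obtain
\begin{equation}\label{eq:commutator}
\begin{split}
s \, \nabla (s^2 + 2\opL)^{-1} - W(\psi_s) &= s \, [ (r \nabla A) A^* - A^* (r \nabla A) ] \\
&= s(1-r) \, (A^* A - A A^*).
\end{split}
\end{equation}

Next, $a - \bar a = r (z - \bar z) |a|^2 = (\bar\psi_s - \psi_s)/s$ and $s^2 \sqrt{r} = s(1-r)$, so
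\[
\phi_s = i \sqrt{s(1-r)} \, (a - \bar a).
\]
Using \eqref{eq:products} again, we find
\begin{align*}
W(\phi_s^2) &= s(1-r) \, [ 2 A^* A - A^2 - (A^*)^2 ], \\
W(\phi_s)^2 &= s(1-r) \, [ A^* A + A A^* - A^2 - (A^*)^2 ].
\end{align*}
The difference of these two operators is the right-hand side of \eqref{eq:commutator}.
\end{proof}

\begin{remark}
The second half of the proof supplies the cancellation that we need. The factors in \eqref{eq:commutator} have symbols $\sqrt{s(1-r)} \, a$ and its conjugate. These equal $r^{-1/4} > 1$ at $z=1$, so they cannot be summed over the scales $s$. Passing from $a$ to $a - \bar a$ produces the same commutator from a symbol that vanishes at $z=1$.
\end{remark}

\section{Multipliers on \texorpdfstring{$\ZZ$}{Z} and transference}\label{s:transference}

For $m \in C^\infty(\TT)$ and $F \in \ell^p(\ZZ)$, let
\[
\|m\|_M = \sup_{\TT} \, ( |m| + \rho \, |m'| ), \qquad W_\ZZ(m) F(j) = \sum_{n \in \ZZ} \hat m(n) \, F(j+n).
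\]
By the Leibniz rule, $\|m^2\|_M \leq \|m\|_M^2$.

The Marcinkiewicz multiplier theorem for $\ZZ$ \cite[Chapter 8]{EG} states that, if a function on $\TT$ is bounded by $K$ and has variation at most $K$ on each dyadic arc $\{ 2^{-k-1} \pi \leq \pm\theta \leq 2^{-k} \pi \}$, $k \geq 0$, then it is a Fourier multiplier of $\ell^p(\ZZ)$ for $p \in (1,\infty)$, with norm at most $K$ times a constant depending only on $p$. Since $\rho \geq 2|\theta|/\pi$ on $[-\pi,\pi]$, this applies to $m$ with $K = 2\|m\|_M$. So for each $p \in (1,\infty)$ there is a constant $C_p$ such that
\begin{equation}\label{eq:marcinkiewicz}
\| W_\ZZ(m) F \|_{\ell^p(\ZZ)} \leq C_p \, \|m\|_M \, \|F\|_{\ell^p(\ZZ)}.
\end{equation}
Applying this inequality along the upward rays of $T$ gives the same bound for $W(m)$.

\begin{prop}\label{p:transference}
For all $p \in (1,\infty)$ and $m \in C^\infty(\TT)$,
\[
\| W(m) \|_{L^p(\mu) \to L^p(\mu)} \leq C_p \, \|m\|_M.
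\]
\end{prop}
\begin{proof}
Let $f$ be finitely supported, and let $l \in \ZZ$ be such that $f$ vanishes at all levels below $l$. For each vertex $y$ of level $l$, define $F_y(k) = \tilde\Sigma_k f(y)$, $k \in \ZZ$. Thus $F_y(k) = f(\pred^k(y))$ for $k \geq 0$, and $F_y(k) = 0$ for $k < 0$.

Suppose that $\ell(x) = l+j$ with $j \geq 0$. By \eqref{eq:rule} and \eqref{eq:average},
\[
W(m) f(x) = \sum_{n \in \ZZ} \hat m(n) \, (\Sigma^*)^j \tilde\Sigma_{j+n} f(x) = \frac{1}{\mu(x)} \sum_{y \in \scc^j(x)} W_\ZZ(m) F_y(j) \, \mu(y).
\]
For fixed $j$, the sets $\scc^j(x)$ with $\ell(x) = l+j$ partition the level $l$. Hence Jensen's inequality and \eqref{eq:marcinkiewicz} give
\[
\begin{split}
\sum_{\ell(x) \geq l} |W(m) f(x)|^p \, \mu(x)
&\leq \sum_{\ell(y) = l} \mu(y) \sum_{j \geq 0} |W_\ZZ(m) F_y(j)|^p \\
&\leq C_p^p \, \|m\|_M^p \sum_{k \geq 0} \sum_{\ell(y) = l} |f(\pred^k(y))|^p \, \mu(y) \\
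&= C_p^p \, \|m\|_M^p \, \|f\|_{L^p(\mu)}^p,
\end{split}
\]
where the last step uses $\mu(\scc^k(x)) = \mu(x)$. Let $l \to -\infty$ and conclude by density.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-boundedness of \texorpdfstring{$\Rz$}{R}}\label{s:riesz}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $N \geq 1$ and $t \in [1,2]$. Let $s_j = 2^j t$ for $-N \leq j < N$, let $\epsilon_j$ be independent random signs of mean zero, and set
\[
u = \sum_j \psi_{s_j}, \qquad v = \sum_j \epsilon_j \, \phi_{s_j}.
\]
These sums are finite and $\EE[\epsilon_j \epsilon_k] = \delta_{jk}$, so Lemma \ref{l:key} gives
\begin{equation}\label{eq:random}
\sum_j s_j \, \nabla (s_j^2 + 2\opL)^{-1} = W(u) + \EE \bigl[ W(v^2) - W(v)^2 \bigr].
\end{equation}

We now estimate $u$ and $v$. For $z \neq 1$, since $|\sin\theta| \leq \rho$,
\[
|\psi_s| = \frac{s\rho}{s^2 + \rho^2} \leq \min\Bigl\{ \frac{s}{\rho}, \frac{\rho}{s} \Bigr\}, \qquad
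\biggl| \frac{\psi_s'}{\psi_s} \biggr| = \biggl| \frac{iz}{1-z} + \frac{2\sin\theta}{s^2 + \rho^2} \biggr| \leq \frac{3}{\rho}.
\]
Summing two geometric series, we get
\[
\sum_j \bigl( |\psi_{s_j}| + \rho \, |\psi_{s_j}'| \bigr) \leq 4 \sum_j \min\Bigl\{ \frac{s_j}{\rho}, \frac{\rho}{s_j} \Bigr\} \leq 16.
\]
As $|\phi_s| \leq 2|\psi_s|$ and $|\phi_s'| \leq 2|\psi_s'|$, it follows that $\|u\|_M \leq 16$ and $\|v\|_M \leq 32$ for every choice of signs. By Proposition \ref{p:transference}, the operator \eqref{eq:random} therefore has norm on $L^p(\mu)$ at most
\[
B_p = 16 \, C_p + 32^2 \, (C_p + C_p^2).
\]

Splitting the integral in \eqref{eq:truncation} into dyadic intervals shows that $\Rz_N$ is $2\sqrt{2}/\pi$ times the integral of \eqref{eq:random} over $t \in [1,2]$ with respect to $dt/t$. Hence
\[
\| \Rz_N f \|_{L^p(\mu)} \leq B_p \, \|f\|_{L^p(\mu)} \qquad \forall f \in L^2(\mu) \cap L^p(\mu).
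\]
Since every vertex has positive measure, \eqref{eq:limit} implies that $\Rz_N f \to \Rz f$ pointwise. By Fatou's Lemma, $\Rz$ satisfies the same bound, and so it extends by density to a bounded operator on $L^p(\mu)$.
\end{proof}

\begin{remark}
Since $\phi_s$ is real, the term $W(\phi_s^2) - W(\phi_s)^2$ in \eqref{eq:key} is self-adjoint and does not contribute to $\Rz - \Rz^*$. This explains the fact, discovered in \cite{LMSTV}, that the skew-symmetric part of $\Rz$ is transferred from a convolution operator on $\ZZ$.
\end{remark}

\begin{remark}
The proof does not recover the weak type $(1,1)$ bound of \cite{HS}, which is not part of Theorem \ref{t:main}. This is to be expected: the right-hand side of \eqref{eq:random} keeps its form under taking adjoints, whereas $\Rz^*$ is not of weak type $(1,1)$ on $T_q$ \cite{Liu}.
\end{remark}

\end{document}
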